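\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algpseudocode}

\newcommand{\FFF}{\mathcal{F}}
\newcommand{\Dres}{D^{\mathrm{res}}}
\newcommand{\var}{\mathit{var}}
\newcommand{\Enter}{\textnormal{\textsc{Enter}}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Computing Resolution-Path Dependencies\\ by List Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Resolution paths give a syntactic criterion for one variable of a quantified
boolean formula to be independent of another. Slivovsky and Szeider showed that
this criterion can be tested in linear time. We give a simpler proof. A
five-line procedure walks through the formula and deletes every list entry it
uses, so its running time is bounded by counting deletions. It needs no clause
splitting, no auxiliary graph, and no test for earlier visits. The same
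procedure finds all variables on which a given variable depends in linear time,
and hence the entire dependency relation in quadratic time.
\end{abstract}

\section{Introduction}

Evaluating quantified boolean formulas (QBFs) is PSPACE-complete~\cite{SM73},
and much of the difficulty lies in the order of the quantifiers. The formula
\[ \forall u \exists e\; (u \vee e) \wedge (\neg u \vee \neg e) \]
is true, but becomes false when its quantifiers are exchanged, because $e$ must
be chosen in response to $u$. Many pairs of variables do not interact in this
way, and \emph{dependency schemes}~\cite{SS09} are rules for recognizing such
pairs. Van Gelder~\cite{VG11} proposed a rule based on \emph{resolution paths}
and asked whether it can be applied in polynomial time. The main theorem of
Slivovsky and Szeider~\cite{SS12} answers this question: each pair of variables
can be tested in linear time.

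Their proof has three stages. Long clauses are split into ternary ones,
resolution paths are translated into properly colored walks in an edge-colored
graph, and a special search procedure is developed for such walks. They later
described resolution paths as directed paths in the implication
graph~\cite{SS16}, which makes ordinary graph search applicable. However, a
clause with $k$ literals contributes $k(k-1)$ arcs to that graph, so a linear
bound still needs a separate treatment of long clauses. One option is to split
them and show that connectivity is preserved. Another is to leave the graph
implicit, keep a record for each clause next to the set of visited literals,
and argue that all entries into a clause after the second can be skipped. We
recall this second device from the work of Peitl, Slivovsky, and Szeider on the
solver Qute~\cite{PSS19}, and regard it as the closest predecessor of our
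argument.

In this work we replace these steps by one rule: \emph{delete a list entry when
it is used}. The rule prevents the search from cycling, and it also pays for
long clauses. The formula is not transformed, no record of visits is consulted,
and the first entry into a clause is treated like any other. The procedure
follows the definition of a resolution path directly, and the whole proof of
the linear bound consists of Lemmas~\ref{lem:time} and~\ref{lem:correct} and
Theorem~\ref{thm:main}. Charging work to deletions is an old technique, familiar
from the construction of Euler tours and from searching complemented
graphs~\cite{DGM02}. The set we compute also appears, as a fixpoint, in the
definitions of Chew and Peitl~\cite{CP26}.

Because the procedure never restores an entry, it can be resumed after further
variables are admitted on resolution paths. This yields the entire dependency
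relation in quadratic time (Theorem~\ref{thm:all}), where \cite{SS12} gives a
cubic bound. To keep the paper self-contained, we also prove that resolution
paths define a dependency scheme (Theorem~\ref{thm:scheme}). That proof plays
no part in the time bounds.

\section{Preliminaries}

\subsection{Quantified Boolean Formulas}

A \emph{literal} $\ell$ is a variable or a negated variable. We write
$\var(\ell)$ for its variable and $\overline{\ell}$ for its complement. A
\emph{clause} is a set of literals with pairwise distinct variables; as
in~\cite{SS12}, tautological clauses are excluded. A \emph{QCNF formula}
$\FFF = \mathsf{Q}_1x_1 \dots \mathsf{Q}_nx_n\,F$ has a set $F$ of clauses as
its \emph{matrix}, and a \emph{prefix} that quantifies exactly the variables of
$F$, each of them once. Let $\var_\exists(\FFF)$ be the set of existential
variables and $R_\FFF(x)$ the set of variables quantified to the right of $x$.
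The \emph{size} of $\FFF$ is $|\FFF| = \sum_{C \in F}|C|$, so $n \le |\FFF|$.
Running times refer to a random access machine, with variables numbered
$1,\dots,n$ and clauses given as lists.

A formula is true if and only if each existential variable can be given a
\emph{Skolem function}, a boolean function of the universal variables to its
left, so that the matrix is satisfied under every assignment to the universal
variables. Two formulas are \emph{equivalent} if they have the same truth
value.

\subsection{Dependency Schemes}

For a set $Y$ of variables, $S^{\downarrow}(\FFF,Y)$ is the formula obtained by
moving the quantifications of $Y$ to the right end of the prefix, keeping the
order within $Y$ and within its complement. Let $D$ assign to each formula
$\FFF$ a set $D_\FFF$ of pairs $(x,y)$ with $y \in R_\FFF(x)$. Call $Y$
\emph{closed} if $x \in Y$ and $(x,y) \in D_\FFF$ imply $y \in Y$. Then $D$ is
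a \emph{cumulative dependency scheme}~\cite{SS09} if $\FFF$ and
$S^{\downarrow}(\FFF,Y)$ are equivalent for every $\FFF$ and every closed $Y$.
(A plain dependency scheme requires this only when $Y$ is the closure of one
variable.) The scheme is \emph{tractable} if $D_\FFF$ is computable in
polynomial time.

\section{Resolution-Path Dependencies}

The following definitions are those of~\cite{SS12}, in different notation.

\begin{definition}[Resolution path]
Let $\FFF$ have matrix $F$, and let $X \subseteq \var_\exists(\FFF)$. An
\emph{$X$-walk} from $p_1$ to $q_k$ is a sequence
$p_1,C_1,q_1,\dots,p_k,C_k,q_k$ with $k \ge 1$ such that
\begin{enumerate}
\item $p_i,q_i \in C_i \in F$ and $\var(p_i) \ne \var(q_i)$ for $1 \le i \le k$;
\item $p_{i+1} = \overline{q_i}$ and $\var(q_i) \in X$ for $1 \le i < k$.
\end{enumerate}
It is an \emph{$X$-resolution path} if $p_1 \ne q_k$. We write $s \to_X t$ if
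there is an $X$-walk from $s$ to $t$.
\end{definition}

In the next definition the two ends of a walk have different variables, so
walks and resolution paths are the same thing there.

\begin{definition}[Dependency pair]
Distinct variables $x,y$ form a \emph{dependency pair} $(x,y)$ with respect to
$X$ if $x \to_X \ell$ and $\neg x \to_X \overline{\ell}$ for some
$\ell \in \{y,\neg y\}$.
\end{definition}

\begin{definition}[Resolution-path dependency scheme]
Put $X_{x,y} = (R_\FFF(x) \cap \var_\exists(\FFF)) \setminus \{y\}$. We have
$(x,y) \in \Dres_\FFF$ if $y \in R_\FFF(x)$, the quantifiers of $x$ and $y$
differ, and $(x,y)$ is a dependency pair with respect to $X_{x,y}$.
\end{definition}

\begin{example}\label{ex:run}
Let $\FFF$ have the prefix $\forall u \exists e \exists z_1 \exists z_2 \exists z_3$
and the matrix
\[
\underbrace{(u \vee z_1)}_{C_1} \wedge
\underbrace{(\neg z_1 \vee z_2 \vee \neg z_3)}_{C_2} \wedge
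\underbrace{(\neg z_2 \vee z_3)}_{C_3} \wedge
\underbrace{(z_1 \vee e)}_{C_4} \wedge
\underbrace{(\neg u \vee \neg e)}_{C_5}.
\]
Here $X_{u,e} = \{z_1,z_2,z_3\}$. The resolution paths $\neg u,C_5,\neg e$ and
\[ u,C_1,z_1,\;\; \neg z_1,C_2,z_2,\;\; \neg z_2,C_3,z_3,\;\;
   \neg z_3,C_2,\neg z_1,\;\; z_1,C_4,e \]
show that $(u,e) \in \Dres_\FFF$. Every resolution path from $u$ to $e$ must
enter $C_2$ through $\neg z_1$ and later leave it through $\neg z_1$. A search
therefore cannot discard a clause after its first visit.
\end{example}

The rest of this section justifies the word ``scheme''. The proof
in~\cite{SS12} uses Q-resolution. We instead combine two families of Skolem
functions along resolution paths, an idea taken from the soundness proofs for
the reflexive variant of the scheme~\cite{BBCSS19,WSWB16}.

\begin{lemma}[\cite{SS12,VG11}]\label{lem:swap}
Let $v$ immediately precede $w$ in the prefix of $\FFF$, and let $X$ be the set
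of existential variables to the right of $w$. If $(v,w)$ is not a dependency
pair with respect to $X$, then exchanging the quantifications of $v$ and $w$
yields an equivalent formula.
\end{lemma}

\begin{proof}
Suppose not. Then the two quantifiers differ, and the exchange changes the truth
value under some assignment $\alpha$ to the variables left of $v$. Let $f(v,w)$
be the value under $\alpha$ of the subformula following the quantification of
$w$. The order $\exists\forall$ implies the order $\forall\exists$, so the
former is false and the latter true. In the $2 \times 2$ table of $f$, with rows
indexed by the universal variable, every row thus contains a $1$ and every
column a $0$. This forces $f = v \oplus \ell = \neg v \oplus \overline{\ell}$
for some $\ell \in \{w,\neg w\}$. By hypothesis, one of $(v,\ell)$ and
$(\neg v,\overline{\ell})$ is a pair $(a,b)$ with $a \not\to_X b$. We show that
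$f = 1$ at $a = b = 0$, contradicting $f = a \oplus b$.

Fix Skolem functions witnessing $f = 1$ at $(a,b) = (0,1)$ and at
$(a,b) = (1,0)$. For each assignment to the universal variables right of $w$,
they give satisfying assignments $\sigma$ and $\tau$ of the matrix. These extend
$\alpha$, agree outside $X \cup \{v,w\}$, and have $\sigma(a) = \tau(b) = 0$ and
$\sigma(b) = \tau(a) = 1$. Put
\[ E = \{a\} \cup \{\, \overline{q} : a \to_X q,\ \var(q) \in X \,\},
   \qquad E_0 = \{\, p \in E : \sigma(p) = 0 \,\}, \]
and obtain $\rho$ from $\tau$ by making all literals of $E_0$ false. Then
$\rho(a) = \rho(b) = 0$. Since $E$ is fixed, $\rho(z)$ is determined by
$\sigma(z)$ and $\tau(z)$ for each $z \in X$, so it depends only on universal
variables left of $z$. It remains to show that $\rho$ satisfies every clause
$C$.

If $C \cap E_0 = \emptyset$, a literal of $C$ that is true under $\tau$ stays
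true. Otherwise take $p \in C \cap E_0$ and $q \in C$ with $\sigma(q) = 1$. Then
$\var(p) \ne \var(q)$, so $a \to_X q$ and hence $q \ne b$. If $q = \overline{a}$
or $\var(q) \in X$, then $\overline{q} \in E_0$ and $\rho(q) = 1$. In the
remaining case $\var(q) \notin X \cup \{v,w\}$, and $\rho(q) = \sigma(q) = 1$.
\qed
\end{proof}

\begin{theorem}[\cite{SS12}]\label{thm:scheme}
The mapping $\Dres$ is a cumulative dependency scheme.
\end{theorem}

\begin{proof}
Let $Y$ be closed. We reach $S^{\downarrow}(\FFF,Y)$ by repeatedly exchanging
some $v \in Y$ with its right neighbor $w \notin Y$. During this process the set
of variables right of any $v \in Y$ only shrinks. At each step we therefore have
$w \in R_\FFF(v)$, and the existential variables currently right of $w$ form a
subset $X$ of $X_{v,w}$. As $Y$ is closed, $(v,w) \notin \Dres_\FFF$. So either
$v$ and $w$ have the same quantifier, or $(v,w)$ is not a dependency pair with
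respect to $X_{v,w}$, and hence not with respect to $X$. The exchange preserves
the truth value, trivially in the first case and by Lemma~\ref{lem:swap} in the
second.
\qed
\end{proof}

\section{Computing Resolution-Path Dependencies}

This section uses only the definitions above. Fix a formula $\FFF$ and a set
$X \subseteq \var_\exists(\FFF)$, stored as a bit array.

\subsubsection{Algorithm.}
For each clause $C$, let $L(C)$ be a linked list of its literals. For each
literal $p$, let $L(p)$ be a linked list of pointers to the clauses containing
$p$. These lists have $2|\FFF|$ entries in total and are built in one pass over
the formula. They are shared by all calls of the following procedure. Initially
no literal is marked.

\medskip
\noindent\textbf{procedure} $\Enter(p)$
\begin{algorithmic}[1]
\algtext*{EndWhile}
\While{$L(p)$ is not empty}
  \State remove the first clause $C$ from $L(p)$
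  \While{$L(C)$ contains a literal $q$ with $\var(q) \ne \var(p)$}
    \State remove the first such $q$ from $L(C)$ and mark $q$
    \State \textbf{if} $\var(q) \in X$ \textbf{then} $\Enter(\overline{q})$
  \EndWhile
\EndWhile
\end{algorithmic}
\medskip

\noindent
The marks are only output; the procedure never reads them. In
Example~\ref{ex:run}, the call $\Enter(\neg z_1)$ leaves $\neg z_1$ in $L(C_2)$,
where $\Enter(\neg z_3)$ later finds it.

\begin{lemma}\label{lem:time}
A call of $\Enter$ terminates in time $\OO(1+d)$, where $d \le 2|\FFF|$ is the
number of entries removed before it returns.
\end{lemma}

\begin{proof}
Every iteration of either loop begins by removing an entry, no entry is ever put
back, and every recursive call belongs to one iteration of the inner loop. Each
step takes constant time: in lines 3 and 4 it suffices to inspect the first two
entries of $L(C)$, since at most one literal of $C$ has the variable $\var(p)$.
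\qed
\end{proof}

\begin{lemma}\label{lem:correct}
After $\Enter(s)$ has been run from the initial state, a literal $t$ is marked
if and only if $s \to_X t$.
\end{lemma}

\begin{proof}
($\Rightarrow$) We use induction on the time of marking. If $\Enter(p)$ marks
$t$ while handling the clause $C$, then $p,C,t$ is an $X$-walk. If $p = s$ we
are done. Otherwise $p = \overline{q}$ for a literal $q$ marked earlier with
$\var(q) \in X$, and we append $p,C,t$ to an $X$-walk from $s$ to $q$.

($\Leftarrow$) Let $p_1,C_1,q_1,\dots,p_k,C_k,q_k$ be an $X$-walk from $s$ to
$t$. Suppose $\Enter(p_i)$ has been called, as is the case for $i = 1$. Then
$L(p_i)$ is now empty, so some call of $\Enter(p_i)$ removed $C_i$ from it and
ran the inner loop to its end. After that, $q_i$ was no longer in $L(C_i)$.
Literals are removed only in line 4, so $q_i$ is marked. If $i < k$, then
$\var(q_i) \in X$, so $\Enter$ has also been called on
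$\overline{q_i} = p_{i+1}$. By induction, $q_k = t$ is marked.
\qed
\end{proof}

The main theorem of~\cite{SS12} follows.

\begin{theorem}\label{thm:main}
For a QCNF formula $\FFF$ and variables $x,y$ of $\FFF$, membership of $(x,y)$
in $\Dres_\FFF$ is decidable in time $\OO(|\FFF|)$. In particular, $\Dres$ is
tractable.
\end{theorem}

\begin{proof}
Scan the prefix to check that $y$ is to the right of $x$ and has the other
quantifier, and to compute $X = X_{x,y}$. Run $\Enter(x)$ and $\Enter(\neg x)$,
each from the initial state. By Lemma~\ref{lem:correct}, $(x,y)$ is a dependency
pair with respect to $X$ exactly if the first run marks some
$\ell \in \{y,\neg y\}$ and the second marks $\overline{\ell}$.
Lemma~\ref{lem:time} gives the time bound. Testing all pairs computes
$\Dres_\FFF$ in polynomial time.
\qed
\end{proof}

Testing pairs separately is wasteful. For fixed $y$, the set $X_{x,y}$ only
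grows as $x$ moves to the left, so one search can serve all $x$. For the
reflexive variant of the scheme, Peitl et al.~\cite{PSS19} compute the
dependencies of one variable in quasilinear time by a widest-path search. The
sweep below exploits the same monotonicity without a priority queue.

\begin{theorem}\label{thm:all}
For every variable $y$ of a QCNF formula $\FFF$ with $n$ variables, the set
$\{\, x : (x,y) \in \Dres_\FFF \,\}$ can be computed in time $\OO(|\FFF|)$.
Hence $\Dres_\FFF$ can be computed in time $\OO(n\,|\FFF|)$.
\end{theorem}

\begin{proof}
The reverse of an $X$-walk is an $X$-walk, so we may search from $y$ and
$\neg y$. Keep separate lists and marks for each $s \in \{y,\neg y\}$. Start
with $X = \emptyset$ and call $\Enter(s)$. Then sweep over the variables
$x \ne y$ from right to left. On leaving an existential $x$, add it to $X$ and
call $\Enter(\overline{q})$ for each marked $q \in \{x,\neg x\}$.

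Whenever the sweep arrives at a variable, the marked literals are exactly those
$t$ with $s \to_X t$. Indeed, the proof of Lemma~\ref{lem:correct} applies to
the current $X$, because it needs only two facts about the calls.
\begin{enumerate}
\item Each call has argument $s$, or $\overline{q}$ for a literal $q$ marked
earlier with $\var(q) \in X$. This holds because $X$ only grows.
\item All calls have returned, and $\Enter$ has been called on $s$ and on
$\overline{q}$ for every marked $q$ with $\var(q) \in X$. The latter call is
made by line 5 if $\var(q)$ was in $X$ when $q$ was marked, and by the sweep
otherwise.
\end{enumerate}
On arrival at a variable $x$ left of $y$ we have $X = X_{x,y}$. The two
quantifiers and the marks on $x$ and $\neg x$ then decide
$(x,y) \in \Dres_\FFF$ in constant time. For each $s$ we start at most $2n+1$
calls, which together remove at most $2|\FFF|$ entries. By Lemma~\ref{lem:time}
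the total time is $\OO(|\FFF|)$.
\qed
\end{proof}

A quadratic bound is the best possible for listing the relation. Take the prefix
$\forall x_1 \dots \forall x_k \exists y_1 \dots \exists y_k$ and two clauses,
one containing all positive literals and one all negative literals. This formula
has size $4k$, and all $k^2$ pairs $(x_i,y_j)$ belong to $\Dres_\FFF$.

\section{Conclusion}

Resolution-path dependencies can be decided in linear time by following the
definition and deleting each list entry as it is used. The same deletions allow
the search to be resumed, which gives the whole relation in quadratic time. Our
sweep finds the variables on which a given variable depends. It does not give a
linear bound for the opposite task of listing the variables that depend on a
given universal variable. We have also not addressed the question, raised
in~\cite{SS12}, of representing $\Dres_\FFF$ succinctly.

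\end{document}
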